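\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PT}{\textsc{PT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{The Complexity of Counting Weighted Eulerian Tours and Circuit Partitions in 4-Regular Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge and \v{S}tefankovi\v{c} proved that counting Eulerian tours ({\sc \#ET}) is \#P-complete for $4$-regular planar graphs. We extend their theorem to a complete dichotomy. Let every vertex of a $4$-regular plane graph weight its three transitions by a vector from a fixed finite set $F$, and let every circuit have weight $x$, so that $x=0$ selects the Eulerian tours. For all $F$ and $x$ over the complex algebraic numbers, we show that the resulting sum is \#P-hard unless $(F,x)$ belongs to one of seven explicit families, each solvable in polynomial time. For Eulerian tours the only easy cases are the one without crossings and the one without choices. It also follows that {\sc \#ET} is \#P-complete for simple $4$-connected $4$-regular planar graphs.

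We then ask which weights an unweighted $4$-regular gadget can simulate. We prove that the reciprocals of the three entries of its signature satisfy the triangle inequality. Hence no such gadget approximates a vertex of an A-trail instance, which answers a question of Ge and \v{S}tefankovi\v{c}.
\end{abstract}

\section{Introduction}

An Eulerian tour of a $4$-regular graph passes through each vertex in one of three ways, called transitions. Counting Eulerian tours ({\sc \#ET}) is \#P-complete by a theorem of Brightwell and Winkler~\cite{BW}, and Ge and \v{S}tefankovi\v{c}~\cite{GS} showed that it remains so for $4$-regular planar graphs. If the crossing transition is forbidden at every vertex of a $4$-regular plane graph, the remaining tours (the A-trails) correspond to spanning trees and are easy to count, as Kotzig~\cite{Kotzig} showed.

Both problems are evaluations of Jaeger's transition polynomial~\cite{Jaeger}, in which the three transitions have weights $a,b,c$ (with $c$ for the crossing) and each circuit has weight $x$. For plane graphs, two further slices of this parameter space are understood. The slice $c=0$ is the Tutte polynomial, classified by Vertigan~\cite{Vertigan} following the work of Jaeger, Vertigan and Welsh~\cite{JVW}. The slice $x=2$ is a six-vertex model. There the unweighted case is \#P-hard~\cite{GW}, and Cai, Fu and Shao~\cite{CFS} classified the version with one vertex function that the input may rotate (see also~\cite{FCST}). Without planarity, Whistler~\cite{Whistler} recently used the results of~\cite{GS} to prove hardness for quasi-trees and for a line of the interlace polynomial.

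In this paper we classify the whole parameter space for plane graphs, and we allow any finite set of vertex weights in place of a single one (Theorem~\ref{thm:main}). The theorem of~\cite{GS} is the case of the weight $(1,1,1)$ and $x=0$. At $x=0$ we find that Kotzig's algorithm is the only nontrivial one: any nonzero crossing weight makes the problem \#P-hard, unless no vertex has a choice. Two other special cases are that the circuit partition polynomial (weight $(1,1,1)$) is \#P-hard on plane graphs for every $x\notin\{1,-2\}$, and that the Penrose polynomial is \#P-hard on plane graphs for every $x\notin\{0,1,2\}$. The dichotomy also sharpens the unweighted result, giving \#P-completeness for simple $4$-connected planar $4$-regular graphs (Theorem~\ref{thm:4conn}).

The easy cases use known algorithms, and the content of the theorem is that there are no others. As in~\cite{JVW,GS}, our gadgets are built by series and parallel composition. The main step is to determine all algebraic sets of weights that are stable under both compositions (Theorem~\ref{thm:stable}). Outside a few exceptions, interpolation then gives access to every weight, including the pure crossing.

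Interpolation does not preserve approximation. With approximate counting in mind, Ge and \v{S}tefankovi\v{c} asked whether a single unweighted gadget can approximately simulate the A-trail weight $(1,1,0)$. They conjectured that all signatures lie in an explicit region which excludes this point, and proved the region closed under gluing two gadgets. We prove a bound that holds for all gadgets and answers their question in the negative (Theorem~\ref{thm:triangle}). Our region is slightly larger than theirs, so the conjecture itself remains open.

\section{Definitions and Terminology}

Graphs may have loops, parallel edges, and components that are circles without vertices. A \emph{transition} at a vertex of degree $4$ is a partition of its half-edges into two pairs. A \emph{labelled graph} is a $4$-regular graph in which the transitions at each vertex are numbered $1,2,3$. A \emph{state} $\sigma$ chooses a transition $\sigma_v$ at each vertex $v$, and thereby splits the graph into $k(\sigma)$ circuits. Eulerian tours are counted up to rotation and reversal, so they are the states with $k(\sigma)=1$.

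A \emph{weight} is a vector $s=(a,b,c)$. It is \emph{trivial} if at most one entry is nonzero. If each vertex $v$ of a labelled graph $G$ has a weight $s_v$, we put
$$Z_x(G)=\sum_\sigma x^{k(\sigma)-1}\prod_v s_v(\sigma_v),\qquad\text{where } 0^0=1 .$$
For a graph with $r$ components, $Z_x$ is $x^{r-1}$ times the product of their values.

A \emph{plane graph} will mean a $4$-regular graph embedded in the plane, with its faces properly colored black and white. It is labelled as follows. Transition $1$ pairs the half-edges that bound each white corner, transition $2$ does the same for the black corners, and transition $3$ is the crossing. For a finite set $F$ of weights and a number $x$, all algebraic, $\PT(F,x)$ is the problem of computing $Z_x(G)$ for a plane graph $G$ with weights from $F$. We fix a number field $K\subset\C$ containing $x$ and the entries of $F$. Hardness refers to polynomial time Turing reductions.

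A \emph{gadget} is a weighted labelled graph with four dangling half-edges $0,1,2,3$. A state joins them by two routes, and has \emph{type} $1$, $2$ or $3$ according as the routes pair them as $01|23$, $03|12$ or $02|13$. The $i$-th entry of the \emph{signature} is the total weight of the states of type $i$, with a factor $x$ for each closed circuit. Substituting a gadget for a vertex has the same effect on $Z_x$ as giving that vertex the signature as its weight. In a plane gadget the half-edges $0,1,2,3$ point northwest, southwest, southeast and northeast, and the left and right regions are white.

We will use the following theorem of Vertigan~\cite{Vertigan}. For algebraic $\xi,\eta$, evaluating the Tutte polynomial $T(H;\xi,\eta)$ of a planar graph $H$ is \#P-hard unless $(\xi-1)(\eta-1)\in\{1,2\}$ or $(\xi,\eta)$ is one of $(1,1)$, $(-1,-1)$, $(\omega,\omega^2)$, $(\omega^2,\omega)$, where $\omega=e^{2\pi i/3}$.

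\section{The complexity of exact counting}

For a weight $(a,b,c)$ we write
$$w=(w_1,w_2,w_3)=(b+c,\ a+c,\ a+b).$$

\begin{theorem}\label{thm:main}
The problem $\PT(F,x)$ is solvable in polynomial time in the following cases, and is \#P-hard in all other cases.
\begin{enumerate}
\item[(i)] $x=1$, or every weight in $F$ is trivial.
\item[(ii)] $x^2\in\{0,1,2\}$ and every weight has $c=0$.
\item[(iii)] $x^2=3$ and every weight has $c=0$ and $ab(a^2+xab+b^2)=0$.
\item[(iv)] $x=-2$ and every weight has two equal entries.
\item[(v)] $x=2$ and every weight has $w_1w_2=0$.
\item[(vi)] $x=2$ and every weight has $w_1^2+w_2^2=w_3^2$.
\item[(vii)] $x=2$ and there is $\varepsilon\in\{1,-1\}$ such that every weight has
$$w_1w_2w_3=w_1w_2(w_1^4-\varepsilon w_2^4)=w_1w_3(w_1^4-w_3^4)=w_2w_3(w_2^4-w_3^4)=0.$$
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. Hardness for Eulerian tours, $x=0$, is settled earlier, in Section~\ref{sec:et}.

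\subsection{Basic gadgets}

Place two plane gadgets with signatures $s=(a,b,c)$ and $s'=(a',b',c')$ side by side and join the facing half-edges. (For $x=0$ this is the $2$-glue of~\cite{GS}.) The new plane gadget has signature
\begin{equation}\label{eq:glue}
s\circ s'=\big(a(b'+c')+a'(b+c)+xaa',\ \ bb'+cc',\ \ bc'+cb'\big).
\end{equation}
Placing one gadget above the other gives a second product $s\bullet s'$, in which the first two entries exchange roles. Exchanging black and white swaps $a$ with $b$ and $\circ$ with $\bullet$, and does not affect complexity. We call this the \emph{mirror symmetry}. Let $\Sigma$ be the closure of $F$ under the two products. Put
$$\lambda=(\lambda_0,\lambda_+,\lambda_-)=(b+c+xa,\ b+c,\ b-c),\qquad
\mu=(\mu_0,\mu_+,\mu_-)=(a+c+xb,\ a+c,\ a-c).$$
By~\eqref{eq:glue}, $\circ$ multiplies the vectors $\lambda$ entrywise, and likewise $\bullet$ multiplies the vectors $\mu$. When $\lambda_+\ne0$ we write $\tau=\lambda_0/\lambda_+$ and $\rho=\lambda_-/\lambda_+$. Powers $s^k$ refer to $\circ$. The pure crossing $X=(0,0,1)$ satisfies
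\begin{equation}\label{eq:perm}
X\circ(a,b,c)=(a,c,b),\qquad X\bullet(a,b,c)=(c,b,a).
\end{equation}

Call a subspace $W\subseteq K^3$ \emph{accessible} if, for each $d$, we can construct in time polynomial in $d$ a list of gadgets with the following properties. They are built from $F$ by $\circ$ and $\bullet$, their signatures lie in $W$, and a form of degree $d$ that vanishes on these signatures vanishes on $W$.

\begin{lemma}\label{lem:interp}
Suppose that $W$ is accessible and $X\in W$. With an oracle for $\PT(F,x)$ we can compute $Z_x(G)$ in polynomial time for every labelled graph $G$, planar or not, that has at most six distinct weights, all in $W$ and given in the input.
\end{lemma}

\begin{proof}
Draw $G$ in the plane in general position, turn each crossing into a vertex of weight $X$, and color the faces. At an original vertex the plane labelling may differ from the given one by a permutation. By~\eqref{eq:perm} we can correct this by gluing on at most three vertices of weight $X$. We obtain a plane graph with the same value and at most seven distinct weights.

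If a weight $s$ occurs $d$ times, the value is a form $P$ of degree $d$ in $s$. Let $g_1,\dots,g_M$ be the signatures on the list for $d$. By linear algebra we find numbers $\kappa_i$ such that $P(s)=\sum_i\kappa_iP(g_i)$ for all forms $P$ of degree $d$. Doing this for each of the at most seven weights expresses $Z_x(G)$ through polynomially many instances of $\PT(F,x)$, each of polynomial size.
\end{proof}

\subsection{Cases (i)--(vii) are solvable in polynomial time}\label{sec:easy}

In case (i) the sum either factors over the vertices or has at most one nonzero term.

Let $c=0$ at all vertices, and let $G$ be connected. Let $H=(V,E)$ be the planar graph with a vertex in each black face and an edge through each vertex of $G$. The state that uses transition $1$ exactly on $A\subseteq E$ has $2\,{\rm comp}(A)+|A|-|V|$ circuits, by Euler's formula. Thus $Z_0$ is a weighted count of spanning trees, and for $x\neq0$
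\begin{equation}\label{eq:potts}
Z_x(G)=x^{-|V|-1}\sum_{A\subseteq E}(x^2)^{{\rm comp}(A)}\prod_{e\in A}xa_e\prod_{e\notin A}b_e .
\end{equation}
The sum is the Potts partition function with $x^2$ colors, in which an edge contributes $b_e+xa_e$ if its ends agree and $b_e$ otherwise. For $x^2=1$ it is a product. For $x^2=2$ it is a planar Ising model without a field, which is a Pfaffian~\cite{Fisher}. In case (iii) each edge either has $b_e=0$, which forces its ends to agree, or has $(b_e+xa_e)/b_e\in\{1,\omega,\omega^2\}$. Over $\Z_3$ the indicator of $y=y'$ is $1-(y-y')^2$, so we get a quadratic Gauss sum, which is evaluated by diagonalizing the quadratic form. This settles (ii) and (iii).

If all transitions but one are fixed, the three choices for the last one give $k+1$, $k$ and $k$ circuits for some $k$. Hence
\begin{equation}\label{eq:binor}
Z_{-2}\text{ is unchanged when a multiple of $(1,1,1)$ is added to a weight}
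\end{equation}
(Penrose's identity~\cite{Penrose}). This reduces (iv) to (i).

Let $x=2$. A state has $2^{k(\sigma)}$ orientations of its circuits. At each vertex, an Eulerian orientation \emph{excludes} the transition that pairs the two incoming half-edges, and is compatible with the other two. Therefore
\begin{equation}\label{eq:ice}
2Z_2(G)=\sum_{O}\prod_v w_{i(O,v)}(s_v),
\end{equation}
where $O$ ranges over the Eulerian orientations and $i(O,v)$ is the excluded transition.

In case (vi), encode $O$ by the set of edges on which it differs from the orientation that keeps black on the left. A vertex contributes $w_3$ if none or all of its half-edges are in the set. It contributes $w_1$ for one pair of adjacent half-edges and for the complementary pair, $w_2$ for the other two adjacent pairs, and $0$ otherwise. The condition in (vi) is the matchgate identity for this function, so~\eqref{eq:ice} is a weighted count of perfect matchings of a planar graph~\cite{Holo,CG}.

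In cases (v) and (vii), choose a state $\sigma$ with $w_{\sigma_v}(s_v)=0$ for all $v$, using the crossing only where $w_1w_2\neq0$. Only the orientations of the circuits of $\sigma$ contribute to~\eqref{eq:ice}. So we have an Ising model with a spin $y\in\{0,1\}$ for each circuit. A vertex on a single circuit contributes a constant. A vertex on two circuits contributes one of the two remaining entries of $w$, according to whether the spins agree. In case (v) the circuits do not cross and this Ising model is planar.

In case (vii) we use the observation of~\cite{CFS} that two distinct circuits cross an even number of times. At each crossing the ratio of the two contributions has fourth power $\varepsilon$, so the product of these ratios is a power of $i$. Every other vertex with a nonzero weight imposes a linear constraint modulo $2$, or again has a power of $i$ as its ratio. The indicator of $y\ne y'$ is $y+y'-2yy'$. Hence all constraints are of affine type, and the sum is computable in polynomial time~\cite{CLX}.

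\subsection{The problem with unrestricted weights is \#P-hard}

\begin{lemma}\label{lem:free}
If $x\notin\{1,-2\}$ and $K^3$ is accessible, then $\PT(F,x)$ is \#P-hard.
\end{lemma}

\begin{proof}
Given a graph $H$, form an orientable surface from a disc for each vertex and a band for each edge. Pinching each band in the middle turns the boundary into a $4$-regular graph $M(H)$, with one vertex per band. We label it so that transitions $1,2,3$ cut the band, keep it, and give it a half-twist. The circuits of a state are the boundary components of the resulting surface. Our weights will be affine functions of a variable $t$, so by Lemma~\ref{lem:interp} we can compute all coefficients of $Z_x(M(H))$ as a polynomial in $t$. We reduce from counting Hamiltonian cycles and from counting vertex covers, which are \#P-complete~\cite{Valiant}.

\medskip\noindent
{\bf Case 1: $x=0$.} Let $H$ be a connected simple graph with $n\ge3$ vertices, and give every band the weight $(1,t,-t)$. A set $A$ of uncut bands can contribute only if it is connected and spanning. If $A$ has a vertex of degree one, then keeping and twisting its band cancel each other. So the sets of size $n$ that contribute are Hamiltonian cycles. A cycle of bands has one boundary component exactly when it has an odd number of half-twists. The coefficient of $t^n$ is therefore $-2^{n-1}$ times the number of Hamiltonian cycles.

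\medskip\noindent
{\bf Case 2: $x\ne0$.} The weights
$$e_0=(1/x,0,0),\qquad e_+=(-1/x,1/2,1/2),\qquad e_-=(0,1/2,-1/2)$$
are the unit vectors in the coordinates $\lambda$. Suppose that each band has one of them, which we call its color. A band of color $0$ is deleted at the cost of a factor $1/x$. After these deletions, a band that is alone at a disc contributes the factor $xa+b+c=\lambda_0=0$. Two bands that are alone at a disc combine by $\circ$, which gives zero unless their colors agree. A component that is a cycle of color $\pm$ reduces to a single closed band, and contributes $xa+x^2b+xc$ to $xZ_x$. This equals
$$d_+=(x+2)(x-1)/2\neq0\qquad\text{or}\qquad d_-=x(x-1)/2\ne0 .$$

Let $L$ be a simple graph with $m$ edges and no isolated vertices. For each incidence $(v,e)$ of $L$ take two discs, a head and a tail, joined by a \emph{forced} band of weight $e_++e_-$. A \emph{link} of sign $\pm$ and strength $\kappa$ is a band from a head to a tail with weight $e_0+t\kappa e_\pm$. We complete $H$ by adding $6m$ links.
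\begin{itemize}
\item For each vertex $v$, join its forced bands into a cycle by negative links. One of these has strength $1/d_-$ and the others have strength $1$.
\item For each edge $e$, close each of its two forced bands into a $2$-cycle by a positive link of strength $1/d_+$. Also join the two forced bands into a $4$-cycle by two positive links, of strengths $1$ and $-1/d_+$.
\end{itemize}
At most six distinct weights occur. Expand them into colors, and consider a nonzero term in the coefficient of $t^{2m}$ in $xZ_x(M(H))$. Exactly $2m$ links have a nonzero color, and each of the $4m$ discs meets one of them. So these links form a perfect matching, and with the forced bands they form disjoint monochromatic cycles. The other $4m$ links contribute $x^{-4m}$.

The negative cycles are those of a set $U$ of vertices of $L$, and each contributes $1$. Fix $U$ and sum over the positive cycles belonging to an edge $e$. The result is $1$ if both ends of $e$ are in $U$, it is $d_+/d_+=1$ if one end is, and it is $1-1=0$ if neither is. The coefficient is thus $x^{-4m}$ times the number of vertex covers of $L$.
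\end{proof}

\subsection{Weighted {\sc \#ET} in plane graphs is \#P-hard}\label{sec:et}

We first note that, for every $x$,
\begin{equation}\label{eq:start}
\begin{gathered}
\text{if $F$ contains a nontrivial weight and a weight with $c\neq0$,}\\
\text{then $\Sigma$ contains a nontrivial weight with $c\ne0$.}
\end{gathered}
\end{equation}
Indeed, if $F$ has no such weight, then it contains a nonzero multiple of $X$ and some $(a,b,0)$ with $ab\ne0$, and we apply~\eqref{eq:perm}. Together with Lemma~\ref{lem:free}, the next lemma therefore proves Theorem~\ref{thm:main} for $x=0$.

\begin{lemma}\label{lem:zero}
If $x=0$ and $\Sigma$ contains a nontrivial weight with $c\neq0$, then $K^3$ is accessible.
\end{lemma}

\begin{proof}
We work up to scalars. For weights with $b+c\ne0$, the quantity $R=a/(b+c)$ is additive under $\circ$, and $\rho$ is multiplicative.

First, $\Sigma$ has infinitely many points of the form $(A,B,1)$. Take a nontrivial one. If $A\neq0$ and $B\ne-1$, its powers have distinct values of $R$, and infinitely many of them have $c\neq0$ because $\rho\ne1$. The mirror argument applies if $B\ne0$ and $A\neq-1$. The only remaining point is $(-1,-1,1)$, and the mirror argument applies to its square $(0,-1,1)$.

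Since $K$ has finitely many roots of unity, we may assume by mirror symmetry that $\Sigma$ contains $h=(A,B,1)$ where $B\neq\pm1$ and $\rho=(B-1)/(B+1)$ is not a root of unity. In particular $B\ne0$. If $A\ne0$, put $g=h$. Otherwise $h\bullet h=(1,2B,0)$, and we put $g=h\circ(h\bullet h)$. In both cases $g$ has $R\neq0$ and the same $\rho$ as $h$.

In the affine coordinates $R,\rho$, a form of degree $d$ takes at $g^k$ the value $\sum_{i,j\le d}f_{ij}R^i\,k^i\rho^{jk}$. The sequences $k^i\rho^{jk}$ are a basis for the solutions of a linear recurrence of order $(d+1)^2$ with nonzero characteristic roots. So a form that vanishes at $g^k$ for $1\le k\le(d+1)^2$ is zero.
\end{proof}

Because hardness holds for all positive weights, we can replace the vertices by a gadget of our choice without computing its signature.

\begin{theorem}\label{thm:4conn}
{\sc \#ET} is \#P-complete for simple $4$-connected $4$-regular planar graphs.
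\end{theorem}

\begin{proof}
The problem is clearly in \#P. Consider the wheel with four spokes, with a dangling half-edge at each rim vertex and all weights $(1,1,1)$. By symmetry its signature at $x=0$ has the form $(p,p,r)$. If we cross at exactly three rim vertices, the dangling half-edges are led to the four spokes without closing a circuit, and the hub can then produce any type. Hence $p,r>0$, and $\PT(\{(p,p,r)\},0)$ is \#P-hard.

If a connected instance $G$ has a $2$-edge cut, then $Z_0(G)=Z_0(G_1)Z_0(G_2)$, where $G_i$ is one side with its two cut edges joined. All cuts are even, so we may assume that $G$ is $4$-edge-connected and has at least two vertices. Then $G$ has no loops. Replacing every vertex by the wheel gives a simple planar $4$-regular graph $G'$ with $Z_0(G)$ Eulerian tours.

Delete at most three vertices from $G'$. If no wheel loses three, then each wheel stays connected and at most three edges between wheels are lost, so the graph stays connected. Suppose that the wheel of $v$ loses three. The graph $G-v$ is connected, because each of its components sends at least four edges to $v$. Every surviving rim vertex has a neighbor in another wheel, and the hub, if it survives, is adjacent to a surviving rim vertex. So $G'$ is $4$-connected.
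\end{proof}

\subsection{Stable sets of signatures}

In this section $x\notin\{0,1,-2\}$, and nonzero weights are points of the complex projective plane $\PP^2$. Both $\lambda$ and $\mu$ are systems of coordinates, related by
\begin{equation}\label{eq:matrix}
2x\begin{pmatrix}\mu_0\\ \mu_+\\ \mu_-\end{pmatrix}=
\begin{pmatrix}2&(x+2)(x-1)&x(x-1)\\ 2&x-2&-x\\ 2&-(x+2)&x\end{pmatrix}
\begin{pmatrix}\lambda_0\\ \lambda_+\\ \lambda_-\end{pmatrix}.
\end{equation}
A set $\Gamma\subseteq\PP^2$ is \emph{stable} if it is Zariski closed and contains every nonzero product $s\circ s'$ or $s\bullet s'$ of its points. The Zariski closure of $\Sigma$ is stable, since the products are bilinear.

\begin{theorem}\label{thm:stable}
Let $\Gamma$ be a stable set that contains a nontrivial point with $c\ne0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\Gamma=\PP^2$.
\item[(b)] $x=2$ and $\Gamma$ is contained in the three lines $w_1w_2w_3=0$.
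\item[(c)] $x=2$ and $\Gamma$ is the conic $w_1^2+w_2^2=w_3^2$.
\item[(d)] $x=4$ and $\Gamma$ is the conic $ab+bc+ca=0$.
\end{enumerate}
\end{theorem}

We need two lemmas, in which $\Gamma$ is as in the theorem.

\begin{lemma}\label{lem:line}
If $\Gamma$ contains the line $c=0$, then $\Gamma=\PP^2$.
\end{lemma}

\begin{proof}
For $s=(A,B,1)$ we have
$$s\circ(t,1,0)=(A+t\lambda_0(s),B,1),\qquad s\bullet(1,t,0)=(A,B+t\mu_0(s),1).$$
If $s\in\Gamma$ and $\lambda_0(s)\ne0$, we obtain $(A',B,1)$ for every $A'$. All but one of these points have $\mu_0\ne0$, so we obtain a dense set of points $(A',B',1)$. The case $\mu_0(s)\neq0$ is its mirror image. Finally, $\lambda_0(s)=\mu_0(s)=0$ forces $A=B=-1/(1+x)$, so that $B\notin\{0,1,-1\}$. Then $s\circ s$ has $(b,c)=(B^2+1,2B)$. It is a different point with $c\ne0$, and we use it in place of $s$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\Gamma$ is finite, then (b) holds.
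\end{lemma}

\begin{proof}
Each $s\in\Gamma$ has finitely many powers, so the ratios of its nonzero $\lambda$-coordinates are roots of unity. Two of these powers are the \emph{idempotent} of $s$, obtained by replacing its nonzero $\lambda$-coordinates by $1$, and the \emph{inverse} of $s$, obtained by inverting them. The same applies to $\mu$. We will use repeatedly that
\begin{equation}\label{eq:mod}
\text{the nonzero entries of $\lambda(s)$ have equal modulus, and so do those of $\mu(s)$.}
\end{equation}
For $(A,B,1)\in\Gamma$ this shows that each of $A,B$ is $\pm1$ or imaginary, where $0$ counts as imaginary.

Suppose that $x=2$ and that $s\in\Gamma$ has $w_1w_2w_3\ne0$. First let $s=(t,1,0)$, so $t\neq0,-1$. Then $\lambda=(1+2t,1,1)$ and $\mu\propto(1+2/t,1,1)$. If one of $1+2t$ and $1+2/t$ vanishes, the other is $-3$. So both have modulus $1$, which gives $t=-1$, a contradiction. Next let $s=(A,B,1)$, so $A,B\ne-1$ and $A+B\neq0$. If $B=1$, then $\lambda=(2+2A,2,0)$ forces $A=0$, and $\mu=(3,1,-1)$ violates~\eqref{eq:mod}. Similarly $A\neq1$, so $A$ and $B$ are imaginary. Now $|1+B+2A|=|1+B|$ gives $A=0$. In the same way $B=0$, contradicting $A+B\neq0$.

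It remains to derive a contradiction when $x\neq2$.

\begin{claim}\label{cl:1}
$\Gamma$ contains neither $(0,-2/x,1)$ nor $(-2/x,0,1)$.
\end{claim}

\begin{proof}[Proof of Claim]
The inverse of the first point is $(0,2/x,1)$, which has $\mu=(3,1,-1)$. The second point is the mirror image of the first.
\end{proof}

\begin{claim}\label{cl:2}
If $(A,B,1)\in\Gamma$, then $A$ and $B$ are imaginary.
\end{claim}

\begin{proof}[Proof of Claim]
By symmetry it suffices to exclude $B=\pm1$. The idempotent of such a point is $(-2/x,\pm1,1)$ or $(0,\pm1,1)$.

The point $(-2/x,1,1)$ has $\mu\propto((x+2)(x-1),\,x-2,\,-x-2)$. By~\eqref{eq:mod}, $x$ is imaginary and $|x-1|=1$. This gives $x=0$, which is excluded.

The point $(-2/x,-1,1)$ has $\mu\propto(x^2-x+2,\,2-x,\,2+x)$. By~\eqref{eq:mod}, $x=iy$ with $y$ real and $(2-y^2)^2+y^2=4+y^2$. So $x=\pm2i$ and $\mu\propto(\mp i,1,\pm i)$. The $\bullet$-square has $\mu\propto(-1,1,-1)$ and equals $(0,-2/x,1)$, contrary to Claim~\ref{cl:1}.

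The point $s=(0,\pm1,1)$ has $\mu=(\zeta,1,-1)$, where $\zeta=1\pm x\notin\{1,-1\}$. Then $s\bullet s=(1,(\zeta^2-1)/x,0)$ has $\lambda\propto(2\zeta,\zeta+1,\zeta+1)$. If $\zeta\ne0$, we get $|\zeta|=1$ and $|\zeta+1|=2$, so $\zeta=1$, a contradiction. If $\zeta=0$, then $x=-1$ and $s=(0,1,1)$. In that case $s\circ(s\bullet s)$ has $\lambda\propto(0,1,0)$, and is the point $(-2/x,1,1)$ excluded above.
\end{proof}

Let $(A,B,1)\in\Gamma$ with $A\neq0$. We have $|\rho|=1$, $\rho\ne1$, and
$$A=\frac{2(\tau-1)}{x(1-\rho)},\qquad B=\frac{1+\rho}{1-\rho}.$$
If $\tau=0$, the inverse is $(-\rho A,-B,1)$. By Claim~\ref{cl:2}, $\rho$ is real, so $\rho=-1$ and $x=-1/A$ is imaginary. The square has $\lambda\propto(0,1,1)$, hence $\mu\propto(x^2-1,-1,-1)$, which violates~\eqref{eq:mod}. So $\tau\neq0$, and the inverse is $(A\rho/\tau,-B,1)$. By Claim~\ref{cl:2}, $\tau=\rho$ or $\tau=-\rho$, that is, $xA=-2$ or $xA=-2B$. With the mirror statement, every $(A,B,1)\in\Gamma$ satisfies
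\begin{equation}\label{eq:three}
xA\in\{0,-2,-2B\},\qquad xB\in\{0,-2,-2A\}.
\end{equation}
Take a nontrivial such point. By~\eqref{eq:three} and Claim~\ref{cl:1}, both $A$ and $B$ are nonzero. They are imaginary, so $x$ is real or imaginary. If $x$ is real, then $xA=-2B$ and $xB=-2A$, so $x^2=4$, which is excluded. If $x$ is imaginary, then $A=B=-2/x$ and $\tau=\rho$. The inverse $(A,-B,1)$ then violates~\eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By the two lemmas we may assume that $\Gamma$ has dimension one and does not contain the line $c=0$. The three coordinate lines of $\lambda$ are the $\lambda$-\emph{sides}, and their intersections are the $\lambda$-\emph{corners}. The complement of the sides is a torus $T_\lambda$ under $\circ$. We use the same terms for $\mu$. Every row and every column of the matrix in~\eqref{eq:matrix} has at least two nonzero entries, so the two triangles share no side and no corner. In particular, every irreducible curve meets $T_\lambda$ or $T_\mu$.

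A nonempty closed subsemigroup of an algebraic group is a subgroup. Hence the irreducible curves in $\Gamma$ that meet $T_\lambda$, if there are any, are closures of cosets of a single one-dimensional subtorus, whose closure $H_\lambda$ lies in $\Gamma$. We call them $\lambda$-cosets. They are parametrized by monomials, and they all have the same degree and pass through the same $\lambda$-corners. The same holds for $\mu$. By mirror symmetry we assume that $H=H_\lambda$ exists. It contains the identity $I=(0,1,0)$ of $T_\lambda$ as a smooth point. This point is the corner $\mu=(1,0,0)$.

\medskip\noindent
{\bf Case 1: $H$ is a line.} Then $H$ is given by the equality of two $\lambda$-coordinates, so it is $c=0$, $a=0$ or $xa+2c=0$. A line through $I$ other than a $\mu$-side is a coset of $\mu_+=\mu_-$, which is the line $c=0$. So $H$ must be one of the sides $a=\pm c$. Thus $x=2$ and $H$ is the line $w_2=0$.

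For $x=2$, equation~\eqref{eq:glue} reads
\begin{equation}\label{eq:wglue}
w(s\circ s')=(w_1w_1',\ w_2w_3'+w_3w_2',\ w_2w_2'+w_3w_3').
\end{equation}
If $s\in\Gamma$ had $w_1w_2w_3\neq0$, then $s\circ H$ would be a line $w_3=\kappa w_2$ with $\kappa\ne0$. This is the line $\mu_0+\mu_-=2\kappa\mu_+$. It contains no $\mu$-corner, so it is neither a $\mu$-side nor a $\mu$-coset, a contradiction. Hence (b) holds.

\medskip\noindent
{\bf Case 2: $H$ is not a line.} Then $H$ is also a $\mu$-coset. As it passes through $I$, it has a parametrization $\mu=(1,\kappa t^i,\kappa't^j)$ with coprime positive integers $i,j$. Smoothness at $I$ gives $\min(i,j)=1$. The tangent at $I$ is then one of the sides $a=\pm c$, with order of contact $\max(i,j)=\deg H$. If this order were at least $3$, then $I$ would be a flex. The group $H\cap T_\lambda$ acts transitively on itself by projective maps, so all its points would be flexes and $H$ would be a line. Hence $H$ is a conic.

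It follows that $H_\mu$ is a conic too. So it is a $\lambda$-coset, and it contains the identity of $T_\mu$, which is the corner $\lambda=(1,0,0)$. Therefore $H$ contains this corner as well, and $H=H_\mu$. Being a conic subtorus through that corner, $H$ is $\lambda_0\lambda_-=\lambda_+^2$ or $\lambda_0\lambda_+=\lambda_-^2$, that is,
$$xa(b-c)=2c(b+c)\qquad\text{or}\qquad xa(b+c)=-4bc.$$
The tangents at $I$ are $xa=2c$ and $xa=-4c$. In the first case $x=2$, and $H$ is the conic in (c). In the second case $x=\pm4$. For $x=-4$ the tangent is $\mu_-=0$, so $H$ would have the form $\mu_0\mu_-=\kappa\mu_+^2$. It would contain $(a,b,c)=(1,0,-1)$, which it does not. So $x=4$, and $H$ is the conic in (d).

Finally we show that $\Gamma=H$. Note that $\Gamma$ contains no line, since all cosets are conics. Let $s\in\Gamma$. If $s\in T_\lambda$, then the conic $s\circ H$ is a $\mu$-coset. So it passes through $I$, and hence $s\in H$. If exactly one $\lambda$-coordinate of $s$ vanished, then $s\circ H$ would be dense in a $\lambda$-side, which is impossible. So a point of $\Gamma\setminus H$ would be a $\lambda$-corner. By symmetry it would also be a $\mu$-corner, and there is no such point.
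\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The algorithms were given in Section~\ref{sec:easy}. Assume that none of (i)--(vii) holds. If $x=-2$, then by~\eqref{eq:binor} we may assume that every weight has $c=0$.

Suppose first that every weight has $c=0$. Then $x^2\notin\{0,1,2\}$, and $F$ contains a weight $(a,b,0)$ with $ab\ne0$. If $x^2\in\{3,4\}$, we can choose it with $a^2+xab+b^2\ne0$, since otherwise (iii), (iv) or (vii) would hold. With this weight at every vertex,~\eqref{eq:potts} becomes
$$Z_x(G)=a^{|V|-1}b^{|E|-|V|+1}\,T(H;\xi,\eta),\qquad \xi=1+xb/a,\quad\eta=1+xa/b.$$
Here $(\xi-1)(\eta-1)=x^2$. The points $(-1,-1)$, $(\omega,\omega^2)$ and $(\omega^2,\omega)$ occur only when $x^2\in\{3,4\}$ and $a^2+xab+b^2=0$. So Vertigan's theorem gives hardness.

Now suppose that some weight has $c\ne0$. The case $x=0$ was settled in Section~\ref{sec:et}, so let $x\notin\{0,1,-2\}$. By~\eqref{eq:start}, Theorem~\ref{thm:stable} applies to the Zariski closure $\Gamma$ of $\Sigma$. Outcome (c) would imply (vi), which leaves three cases.

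\begin{description}
\item[Case (a): $\Gamma=\PP^2$.]
Since $K$ has finitely many roots of unity, there is $g\in\Sigma\cap T_\lambda$ for which $\tau$ is not a root of unity. The pairs $(i,j)\in\Z^2$ with $\tau^i\rho^j=1$ at $g$ then form a cyclic group. If it is trivial, let $h=g$. Otherwise choose $h\in\Sigma\cap T_\lambda$ at which the monomial given by its generator is not a root of unity. Distinct monomials $\tau^i\rho^j$ now have distinct pairs of values $(\theta_{ij},\theta'_{ij})$ at $g$ and $h$.

At $g^k\circ h^l$ a form of degree $d$ equals, up to a nonzero factor, $\sum_{i,j\le d}f_{ij}\,\theta_{ij}^{\,k}(\theta'_{ij})^{l}$. If this vanishes for $1\le k,l\le(d+1)^2$, then two applications of the Vandermonde determinant give $f_{ij}=0$ for all $i,j$. So $K^3$ is accessible, and Lemma~\ref{lem:free} applies.

\item[Case (b): $x=2$ and $w_1w_2w_3=0$ on $F$.]
We write weights in the coordinates $w$, up to scalars. As (v) fails, $F$ contains a weight $J=(r,1,0)$ with $r\ne0$. By~\eqref{eq:wglue}, two such weights have the product $(rr',0,1)$. If $(rr')^4=1$ for all such pairs, including equal ones, then all the $r^4$ have a common value $\pm1$. As (vii) fails, we may therefore assume by mirror symmetry that $\Sigma$ contains $u=(y,0,1)$ with $y\neq0$ and $y^4\ne1$.

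We may further assume that $y$ is not a root of unity, since otherwise $u\bullet u=(2y,0,1+y^2)$ has the ratio $1/{\rm Re}\,y$, of modulus greater than $1$. The points $J\circ u^k=(ry^k,1,0)$ are then distinct. So the subspace $w_3=0$, which contains $X$, is accessible.

Given a graph $L$, take an oriented circle for each vertex. For each edge, identify a new point on each of the two corresponding circles. At the resulting vertex, let transition $3$ follow the circles, let transition $1$ pair the incoming half-edges, and use the weight with $w=(2,1,0)$. By~\eqref{eq:ice}, $2Z_2$ is the sum, over all $2$-colorings of the vertices of $L$, of $2$ raised to the number of monochromatic edges. This Ising partition function is \#P-hard~\cite{JVW}, and Lemma~\ref{lem:interp} applies.

\item[Case (d): $x=4$ and $ab+bc+ca=0$ on $F$.]
A nontrivial weight $(a,b,c)\in F$ has $abc\ne0$ and $(a+c)(b+c)=c^2$. So there are algebraic $p,q$ with $a+c=p^2$, $b+c=q^2$ and $c=pq$, and they satisfy $pq(p-q)\ne0$. Let $f_1,f_2,f_3$ be the images of the standard basis in $\C^3/\langle(1,1,1)\rangle$. Since $f_3=-f_1-f_2$,
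$$(pf_1+qf_2)^{\otimes2}=a\,f_1^{\otimes 2}+b\,f_2^{\otimes2}+c\,f_3^{\otimes2}.$$
By~\eqref{eq:binor}, $Z_{-2}$ is a multilinear function on copies of this quotient. Let $Y(G)$ be its value with all weights $(p,q,0)$. Applying the identity at every vertex of $G$ shows that $Y(G)^2$ equals $Z_4(G)$ with all weights $(a,b,c)$.

Computing $Y$ is \#P-hard by the first part of this proof, so it remains to recover $Y$ from its square. A graph without vertices is evaluated directly. Otherwise let $G_1,G_2$ be the plane graphs obtained by resolving one vertex with transitions $1$ and $2$, so that $Y(G)=pY(G_1)+qY(G_2)$. The three squares, given by the oracle, determine $Y(G_1)Y(G_2)$. If $Y(G_1)=Y(G_2)=0$, we are done. Otherwise we compute one nonzero $Y(G_i)$ recursively and obtain the other from the product. This uses one recursive call per vertex.
\end{description}
This proves Theorem~\ref{thm:main}. \qed

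\section{The power of $4$-regular gadgets}

In this section $x=0$, all weights are $(1,1,1)$, and gadgets need not be planar. The signature $(\alpha,\beta,\gamma)$ counts the states of each type that have no closed circuit. We call these states \emph{valid}. Ge and \v{S}tefankovi\v{c}~\cite[Conjecture 1]{GS} conjectured that, if $\alpha\ge\beta\ge\gamma$ and $R=\beta/(\alpha+\gamma)$, then
\begin{equation}\label{eq:conj}
\frac{\alpha-\gamma}{\alpha+\gamma}\le \exp(-2R).
\end{equation}

\begin{theorem}\label{thm:triangle}
The signature of every $4$-regular gadget satisfies $\alpha\beta\le\gamma(\alpha+\beta)$, and the same holds for every permutation of its entries.
\end{theorem}

Rearranged, the theorem is~\eqref{eq:conj} with $2R$ replaced by $\operatorname{arsinh}(2R)=2R-O(R^3)$. With the normalization $\alpha+\beta+\gamma=1$, it gives $\gamma\ge1/5$ when $\alpha=\beta$, where the conjectured minimum is about $0.22$. It is a closed condition that fails at $(1/2,1/2,0)$, so no sequence of gadgets converges to the A-trail vertex. Regions preserved by all gadgets were previously found for the six- and eight-vertex models~\cite{CLLY}.

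The proof is an instance of the discrete Bochner method (see, e.\,g.,~\cite{BCDP}). Let $G$ be a connected $4$-regular graph. Given a tour $T$ and a vertex $v$, one of the two other transitions at $v$ gives a tour $T^v$, the \emph{flip} of $T$ at $v$. The other gives a state with two circuits, both through $v$. Conversely, if $v$ lies on both circuits of a two-circuit state, then both other transitions at $v$ give tours. By Kotzig's theorem~\cite{Kotzig}, any two tours are connected by a sequence of flips.

Orient the circuits of every two-circuit state $C$ in any way. If $v$ lies on both circuits, let $C_v^+$ be the tour obtained by reconnecting them at $v$ consistently with the orientations, and let $C_v^-$ be its flip at $v$. For a real function $h$ on tours, put
$$\Delta_vh(T)=h(T)-h(T^v),\qquad D_vh(C)=h(C_v^+)-h(C_v^-),$$
with $D_vh(C)=0$ if $v$ is not on both circuits. Let $\Delta=\sum_v\Delta_v$ and $D=\sum_vD_v$. Inner products are taken with respect to counting measure.

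\begin{lemma}\label{lem:bochner}
For every $h$ we have $\|Dh\|\le\|\Delta h\|$.
\end{lemma}

\begin{proof}
We show that $\langle D_uh,D_vh\rangle\le\langle\Delta_uh,\Delta_vh\rangle$ for all vertices $u,v$. For $u=v$ the right side is twice the left side. For $u\ne v$, group the states by their transitions outside $\{u,v\}$. A group without tours contributes zero to both sides. In any other group, following the fixed transitions leaves a connected $4$-regular graph on $u$ and $v$.

Suppose that it has two edges $uv$ and a loop at each vertex. In each two-circuit state one circuit is a loop, so the left side receives $0$. There are four tours, given by two choices at each vertex. If $h$ takes the values $h_{ij}$ on them, the right side receives $(h_{11}-h_{12}-h_{21}+h_{22})^2\ge0$.

Otherwise there are four edges $uv$. Index their three pairings by $\Z_3$, so that a state is a pair $(i,j)$ of transitions at $u$ and $v$. It is a tour if $i\ne j$ and has two circuits if $i=j$. Put
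$$\varphi_j=h(j+1,j)-h(j-1,j),\qquad\psi_i=h(i,i+1)-h(i,i-1).$$
At the tour $(i,j)$ we have $\Delta_uh\cdot\Delta_vh=-\varphi_j\psi_i$. In the state $(i,i)$, the pairing that is inconsistent with the orientations is the same at $u$ and at $v$: it pairs the two edges directed from $u$ to $v$. So there $D_uh\cdot D_vh=\varphi_i\psi_i$. Since $\sum_i\psi_i=-\sum_j\varphi_j$, the right side exceeds the left side by
$$-\sum_{i,j}\varphi_j\psi_i=\Big(\sum_j\varphi_j\Big)^2\ge0.$$
Summing over the groups proves the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Renumbering the dangling half-edges permutes the signature arbitrarily, so it suffices to prove the stated inequality. We may assume that $\alpha\beta>0$. Join half-edge $0$ to $2$ and half-edge $1$ to $3$. The tours of the resulting graph $G$ are the valid states of types $1$ and $2$. The $\gamma$ valid states of type $3$ are among its two-circuit states. In these we orient the routes inside the gadget from $0$ to $2$ and from $3$ to $1$. Then $C_v^+$ has type $1$ and $C_v^-$ has type $2$.

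Let $g$ be $1/\alpha$ on the tours of type $1$ and $-1/\beta$ on those of type $2$. The operator $\Delta$ is the Laplacian of the connected graph of flips, and $g$ sums to zero. Hence $g=\Delta h$ for some $h$.

A flip changes the type exactly when its vertex lies on both routes, and in that case the third transition gives a valid state of type $3$. When we sum $\Delta h$ over the tours of type $1$, the other flips cancel. Thus
$$1=\sum_{T\text{ of type }1}\Delta h(T)=\sum_{C\text{ valid of type }3}Dh(C).$$
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:bochner},
$$1\le\gamma\,\|Dh\|^2\le\gamma\,\|g\|^2=\gamma\Big(\frac1\alpha+\frac1\beta\Big),$$
as required.
\end{proof}

\end{document}
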